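\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{On amenability of measurable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measurable structure, amenable group, Hrushovski construction}
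\subjclass[2020]{03C45, 03C15, 43A07}

\begin{document}

\begin{abstract}
We prove that if a countable $\omega$-categorical structure $M$ is measurable in the sense of Macpherson and Steinhorn, then $\aut(M)$ is amenable as a topological group. This is a converse, under a Fubini hypothesis, to the fact that amenability of $\aut(M)$ implies first order amenability of $\Th(M)$.

We deduce that no $\omega$-categorical Hrushovski construction which fails to be one-based is measurable. This was previously known for particular families, by work of Evans and of Marimon. It answers the question of Elwes and Macpherson, whether $\omega$-categorical measurable structures are one-based, for all structures whose forking is given by a predimension on a weighted hypergraph.
\end{abstract}

\maketitle

\section{Introduction}

We study the automorphism groups of $\omega$-categorical measurable structures, in order to decide whether Hrushovski's $\omega$-categorical constructions can be measurable. A structure is {\em measurable} \cite{MS} if each definable set has a dimension and a measure, which vary definably in families and satisfy Fubini's theorem. The formal definition is in Section \ref{sec:prelim}. The model for this notion is the counting of points in pseudofinite fields. Among the $\omega$-categorical examples are the smoothly approximable structures and the random graph.

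Measurable structures are supersimple of finite rank, and all the known $\omega$-categorical ones are {\em one-based}: any two algebraically closed subsets of $M^{\eq}$ are independent over their intersection. Elwes and Macpherson \cite{EM} asked whether this is always so. For superstable $\omega$-categorical structures one-basedness is a theorem \cite{CHL}. For supersimple ones it fails, and the known counterexamples come from Hrushovski's amalgamation construction (see \cite{Hr}, \cite[Section 6.2]{Wa} and \cite{Ev1}). In that construction, finite structures carry a nonnegative {\em predimension}, such as twice the number of vertices minus the number of edges, and forking in the limit is read off from the associated dimension function. The test problem has therefore been whether any of these structures is measurable.

There are two earlier approaches. Evans \cite{Ev2} derived a higher amalgamation property of measurable structures from the hypergraph removal lemma, and showed that some Hrushovski constructions violate it. Marimon \cite{Ma1} treated a class of graphs which may satisfy independent $n$-amalgamation for every $n$, by studying the equations which a measure has to satisfy; see also \cite{Ma2}. These arguments place conditions on the predimension and on the function controlling the construction. To our knowledge, the problem has remained open in general.

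We solve it by way of the following theorem, proved in Section \ref{sec:general}.

\begin{thm}\label{thm:main}
If $M$ is a countable, $\omega$-categorical, measurable structure, then the topological group $\aut(M)$ is amenable.
\end{thm}

Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} discovered that sparse graphs obstruct amenability. Combining Theorem \ref{thm:main} with a weighted form of their argument, we obtain in Section \ref{sec:hrushovski} the next result. A relation $R\subseteq Y^k$ is called {\em sparse} if there is a constant $K$ such that $|R\cap A^k|\leq K|A|$ for all finite $A\subseteq Y$. Predimensions are defined in Definition \ref{dfn:predim}.

\begin{thm}\label{thm:hrushovski}
Let $M$ be $\omega$-categorical and measurable.
\begin{enumerate}
\item The dimension function associated with any predimension on $M$ is modular on finite algebraically closed sets.
\item $M$ interprets no nonempty set $Y$ with a sparse relation $R$ such that every element of $Y$ occurs in infinitely many tuples of $R$.
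\end{enumerate}
In particular, an $\omega$-categorical Hrushovski construction which is not one-based is not measurable.
\end{thm}

No assumption is made on the arities, the weights, or the control function. Item (2) applies also to all $\omega$-categorical expansions of the usual examples. We do not settle the question of Elwes and Macpherson for arbitrary structures; what remains is discussed at the end of the paper.

The starting point for Theorem \ref{thm:main} is an idea of Hrushovski, Krupi\'nski and Pillay \cite{HKP}. They call a theory {\em amenable} if each type over $\emptyset$ extends to an invariant global Keisler measure. They regard such a measure as an invariant measure on the automorphism group itself, defined on its {\em relatively definable} subsets, and then argue as one would with an amenable group. They note that measurable structures have amenable theories, and that amenability of $\aut(M)$ implies amenability of $\Th(M)$ when $M$ is $\omega$-categorical.

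The converse of the last implication is false, and Hrushovski's constructions show it, since free amalgamation over $\emptyset$ gives them invariant types. Nevertheless, the measure on relatively definable sets can be used for averaging, and this allows us to name parameters and later forget them. The additional ingredient is that, by Fubini's theorem, a large random finite algebraically closed subset of a rank one set hardly changes in distribution when we force it to contain a few given points. Alternating these two steps, by induction on dimension, we obtain an invariant measure on a much larger algebra of subsets of $\aut(M)$, and this is enough for amenability. The stabilizer theorem used in \cite{HKP} is not needed.

The converse of Theorem \ref{thm:main} fails: $(\mathbb Q,<)$ has an amenable automorphism group, but its theory is not simple.

\section{Preliminaries on measurable structures}\label{sec:prelim}

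Throughout, $M$ is a countable $\omega$-categorical structure and $G=\aut(M)$, with the topology of pointwise convergence. We work in $M^{\eq}$, and treat finite tuples of imaginaries as imaginaries. A finite set $D$ has a code $\code{D}$, which is fixed exactly by the automorphisms preserving $D$ setwise. A definable set may meet finitely many sorts. The letters $C,E,F$ denote finite subsets of $M^{\eq}$, and juxtaposition denotes union.

We write $G_C$ for the pointwise stabilizer of $C$, $O_C(a)$ for the $G_C$-orbit of $a$, and $a\equiv_C a'$ for $a'\in O_C(a)$. By the Ryll-Nardzewski theorem, a subset of finitely many sorts is $C$-definable if and only if it is $G_C$-invariant. In that case it is a finite union of orbits, and it meets $\acl(C)$ in a finite set.

\begin{dfn}[\cite{MS}]\label{dfn:measurable}
An infinite structure is {\em measurable} if one can assign to every nonempty definable set $Y$ a pair $h(Y)=(\dim Y,\mu(Y))\in\mathbb N\times\mathbb R_{>0}$ so that the following hold.
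\begin{enumerate}
\item If $Y$ is finite, then $h(Y)=(0,|Y|)$.
\item For each formula $\varphi(x,y)$, the pair $h(\varphi(M,b))$ takes finitely many values, each on a $\emptyset$-definable set of parameters $b$.
\item If $Y$ and $Y'$ are disjoint, then $h(Y\cup Y')$ equals $h(Y)$ when $\dim Y>\dim Y'$, and equals $(\dim Y,\mu(Y)+\mu(Y'))$ when $\dim Y=\dim Y'$.
\item If $f\colon Y\to Y'$ is a definable surjection and $h$ takes the value $(k,\nu)$ on every fibre, then $h(Y)=(k+\dim Y',\nu\mu(Y'))$.
\end{enumerate}
\end{dfn}

In \cite{MS}, items (3) and (4) are combined into a single Fubini axiom.

\begin{fct}[{\cite[Section 5]{MS}, \cite[Section 3]{EM}}]
If $M$ is measurable, then $h$ extends to the definable sets of $M^{\eq}$ with the same properties, and $\Th(M)$ is supersimple of finite rank.
\end{fct}

From now until the end of Section \ref{sec:general}, $M$ is measurable. Put $\dim(a/C):=\dim O_C(a)$.

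\begin{rem}\label{rem:dim}
The following are immediate from the definition.
\begin{enumerate}
\item $\dim(a/C)=0$ if and only if $a\in\acl(C)$. Enlarging $C$ does not increase $\dim(a/C)$.
\item $\dim(ab/C)=\dim(a/Cb)+\dim(b/C)$. Hence we have {\em symmetry}:
$$\dim(a/C)-\dim(a/Cb)=\dim(b/C)-\dim(b/Ca).$$
In particular, $\dim(a/Cb)=\dim(a/C)$ for $b\in\acl(C)$.
\item For all $a$ and $C\subseteq F$ there is $a'\equiv_C a$ with $\dim(a'/F)=\dim(a/C)$.
\end{enumerate}
\end{rem}

For a nonempty definable set $Y$ and a definable set $S$, let $P_Y(S):=\mu(S\cap Y)/\mu(Y)$ if $S\cap Y$ is nonempty and has the same dimension as $Y$, and let $P_Y(S):=0$ otherwise. This is a Keisler measure concentrated on $Y$.

\begin{rem}\label{rem:fubini}
Let $Y$ and $Y'$ be nonempty and $F$-definable.
\begin{enumerate}
\item $P_Y$ is $G_F$-invariant. For $a\in Y$, we have $P_Y(O_F(a))>0$ if and only if $\dim(a/F)=\dim Y$.
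\item If $S\subseteq Y\times Y'$ is $F$-definable, then
$$P_{Y\times Y'}(S)=\sum_O P_Y(O)\,P_{Y'}(S_{a_O}),$$
where $O$ ranges over the $G_F$-orbits in $Y$, $a_O\in O$ is arbitrary, and $S_a$ is the fibre of $S$ over $a$. In particular, $P_{Y\times Y'}(S\times S')=P_Y(S)P_{Y'}(S')$ for definable $S\subseteq Y$ and $S'\subseteq Y'$.
\item Definable bijections, such as permutations of the factors of a product, preserve these measures.
\end{enumerate}
\end{rem}

Given a Keisler measure $P$ on an $F$-definable set, choosing an element {\em at random over $F$} means fixing a representative of each $G_F$-orbit and picking it with probability equal to the measure of its orbit. The result is a random element with finitely many values. It lies in an $F$-definable set $S$ with probability $P(S)$.

The next remark is well known. We include the argument for convenience.

\begin{rem}\label{rem:forking}
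$\tp(a/Cb)$ forks over $C$ if and only if $\dim(a/Cb)<\dim(a/C)$.
\end{rem}

\begin{proof}
If the dimensions agree, then $\tp(a/Cb)$ has positive measure for the $G_C$-invariant measure $P_{O_C(a)}$, so it does not fork over $C$.

Suppose the dimension drops. Choose $b_1,b_2,\dots\in O_C(b)$ with $\dim(b_i/Cb_{<i})=\dim(b/C)$, and let $\bar b$ consist of $n$ of them. If $a'b_i\equiv_C ab$ for each $b_i$ in $\bar b$, then symmetry gives
$$n\dim(b/C)-\dim(a/C)\leq\dim(\bar b/Ca')\leq n(\dim(b/C)-1).$$
Thus $n\leq\dim(a/C)$, and $\tp(a/Cb)$ divides over $C$.
\end{proof}

Simple theories have canonical bases \cite{HaKP}, and in supersimple theories these are sets of imaginaries \cite{BPW}. By Remark \ref{rem:forking}, the part of this that we need can be stated as follows.

\begin{fct}\label{fct:cb}
For all $b$ and $F$ there is an imaginary $c\in\acl(F)$ such that $\dim(b/c)=\dim(b/F)$, and $c\in\acl(F')$ for every finite $F'$ satisfying
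$$\dim(b/F')=\dim(b/FF')=\dim(b/F).$$
\end{fct}

Here $c$ is a finite part of the canonical base of $\tp(b/\acl(F))$ over which this type does not fork.

\section{Means on definable sets: definitions and basic results}\label{sec:means}

Recall that a topological group is {\em amenable} if each of its continuous actions on a nonempty compact Hausdorff space preserves a Borel probability measure. We will use a local version of this property. In this section, tuples from $M$ have distinct entries, and a {\em subtuple} is obtained by selecting some coordinates in some order.

\begin{dfn}\label{dfn:mean}
Let $Z\subseteq M$ be $C$-definable. A {\em mean on $Z$ over $C$} assigns to each finite tuple $\bar a$ from $Z$ a finitely additive probability measure $m_{\bar a}$, defined on {\em all} subsets of $O_C(\bar a)$, so that:
\begin{enumerate}
\item if $\bar a\equiv_C\bar a'$, then $m_{\bar a}=m_{\bar a'}$;
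\item if $\bar a$ is a subtuple of $\bar b$, then the corresponding projection $O_C(\bar b)\to O_C(\bar a)$ sends $m_{\bar b}$ to $m_{\bar a}$.
\end{enumerate}
\end{dfn}

The individual measures $m_{\bar a}$ are not required to be $G_C$-invariant. If $Z$ is finite, the uniform measures on the orbits form a mean.

Let us compare this with \cite{HKP}. For a tuple $\bar a$ and a set $S\subseteq O_\emptyset(\bar a)$, consider the subset $\{g\in G: g\bar a\in S\}$ of $G$. When $S$ is definable with parameters, such sets are the relatively definable subsets of $G$. By \cite[Section 3]{HKP}, $\Th(M)$ is amenable exactly when their algebra carries a left-invariant finitely additive probability measure. As the algebra is closed under inversion, one may equally ask for right invariance. A mean on $M$ over $\emptyset$ is a right-invariant measure on the larger algebra obtained by allowing arbitrary $S$.

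The following criterion is standard; compare \cite{Mo}.

\begin{lem}\label{lem:amenable}
If $M$ has a mean over $\emptyset$, then $G$ is amenable.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra of functions on $G$ of the form $g\mapsto u(g\bar a)$, with $u$ bounded and real-valued. Assign to such a function the number $\int u\,dm_{\bar a}$. By Definition \ref{dfn:mean}(2), this is a well-defined positive linear functional $m$ on $\mathcal A$ with $m(1)=1$. By Definition \ref{dfn:mean}(1), it is invariant under right translations. Extend it to the uniform closure of $\mathcal A$.

Let $G$ act continuously on a compact Hausdorff space $\Omega$, and fix $\omega_0\in\Omega$. For continuous $f\colon\Omega\to\mathbb R$ put $f^*(g):=f(g^{-1}\omega_0)$. Given $\epsilon>0$, compactness yields a tuple $\bar a$ such that $|f(v\omega)-f(\omega)|\leq\epsilon$ for all $v\in G_{\bar a}$ and $\omega\in\Omega$. Then $|f^*(g)-f^*(g')|\leq\epsilon$ whenever $g\bar a=g'\bar a$. So $f^*$ lies in the uniform closure of $\mathcal A$.

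Since $(f\circ\gamma)^*(g)=f^*(g\gamma^{-1})$ for $\gamma\in G$, the functional $f\mapsto m(f^*)$ is $G$-invariant. The Riesz representation theorem gives the required measure.
\end{proof}

The next lemma lets us remove a parameter $d$ by averaging over it. We say that two random variables are {\em $\epsilon$-close} if the probabilities with which they fall in any given set differ by at most $\epsilon$.

\begin{lem}\label{lem:averaging}
Let $Z\subseteq M$ be $C$-definable. Assume that for every finite $B\subseteq Z$ and $\epsilon>0$ there are a $G_C$-invariant set $\Delta$ of imaginaries, sets $Z_d\subseteq Z$ for $d\in\Delta$, and a random element $\mathbf d\in\Delta$ with finitely many values, such that:
\begin{enumerate}
\item $Z_{gd}=gZ_d$ for $g\in G_C$, and each $Z_d$ has a mean over $Cd$;
\item $B\subseteq Z_{\mathbf d}$ with probability at least $1-\epsilon$;
\item for all tuples $\bar a\equiv_C\bar a'$ from $B$, the random types $\tp(\bar a\mathbf d/C)$ and $\tp(\bar a'\mathbf d/C)$ are $\epsilon$-close.
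\end{enumerate}
Then $Z$ has a mean over $C$.
\end{lem}

\begin{proof}
Fix $B$ and $\epsilon$. In each $G_C$-orbit of $\Delta$ choose a point $d_0$, and choose a mean $m^{d_0}$ on $Z_{d_0}$ over $Cd_0$. For $d\in\Delta$ and a tuple $\bar a$ from $Z_d$, take $g\in G_C$ sending $d$ to the chosen point $d_0$ of its orbit, and put
$$m(\bar a,d):=m^{d_0}_{g\bar a}.$$
We view this as a measure on $O_C(\bar a)$, which contains $O_{Cd_0}(g\bar a)$. Two choices of $g$ differ by an element of $G_{Cd_0}$, so the choice does not matter. If $\bar a$ is not contained in $Z_d$, put $m(\bar a,d):=0$. In both cases $m(\bar a,d)$ depends only on $\tp(\bar ad/C)$.

For a tuple $\bar a$ from $B$, let $m^{B,\epsilon}_{\bar a}:=\E\,m(\bar a,\mathbf d)$. By (2), this finitely additive measure has total mass between $1-\epsilon$ and $1$. By (3), if $\bar a\equiv_C\bar a'$, then $m^{B,\epsilon}_{\bar a}$ and $m^{B,\epsilon}_{\bar a'}$ differ by at most $\epsilon$ on every set.

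If $\bar a$ is a subtuple of a tuple $\bar b$ from $B$, then $m(\bar b,d)$ projects to $m(\bar a,d)$ whenever $B\subseteq Z_d$. So the projection of $m^{B,\epsilon}_{\bar b}$ differs from $m^{B,\epsilon}_{\bar a}$ by at most $\epsilon$ on every set.

Now let $B$ increase to $Z$ and $\epsilon$ tend to $0$, and take setwise limits along an ultrafilter. The limits form a mean on $Z$ over $C$.
\end{proof}

This is where first order amenability enters. If $\mathbf d$ is chosen at random over $CB$ according to a $G_C$-invariant Keisler measure, then the two random types in (3) have exactly the same distribution. In the language of \cite{HKP}, we are then integrating the means $m(\bar a,gd)$ over $g\in G_C$. This is possible because they are constant on the pieces of a finite partition of $G_C$ into relatively definable sets.

\section{Measurability implies amenability: the case of minimal sets}\label{sec:minimal}

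Call an infinite definable set {\em minimal} if all its infinite definable subsets have the same dimension. In this section we fix a finite set $E$ and minimal $E$-definable sets $X_1,\dots,X_\ell$, and put $X:=X_1\cup\dots\cup X_\ell$. If $x\in X_i$ and $E\subseteq F$, then $\dim(x/F)$ is either $0$ or $\dim X_i$.

For finite $U\subseteq X$, let $\cl(U):=X\cap\acl(EU)$. This is a finite set. The operator $\cl$ satisfies exchange. Indeed, if $x\in\cl(Uy)\setminus\cl(U)$, then symmetry gives $\dim(y/EUx)<\dim(y/EU)$, whence $y\in\cl(Ux)$. So $\cl$ defines a pregeometry on $X$, whose rank function we denote by $\rk$.

Define a Keisler measure on $X^n$ by
$$P_n:=\ell^{-n}\sum_{i_1,\dots,i_n\leq\ell}P_{X_{i_1}\times\dots\times X_{i_n}}.$$
By Remark \ref{rem:fubini}, it is invariant under $G_E$ and under permutations of coordinates. The formulas of Remark \ref{rem:fubini}(2) hold, by linearity, for $P_{k+n}$, $P_k$ and $P_n$.

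We first show that a symmetric event barely notices a condition on a few coordinates. The argument is the familiar one for exchangeable sequences.

\begin{lem}\label{lem:symmetric}
Let $E\subseteq F$, $k\geq1$, and $\bar z\in X^k$, and suppose that $\lambda:=P_k(O_F(\bar z))>0$. Let $S\subseteq X^{k+n}$ be $F$-definable and invariant under permutations of coordinates. Then
$$|P_n(S_{\bar z})-P_{k+n}(S)|\leq(\lambda t)^{-1/2},\qquad\text{where } t:=\lfloor (k+n)/k\rfloor.$$
\end{lem}

\begin{proof}
We compute in the finite probability space of $G_F$-orbits in $X^{k+n}$, with the measure $P_{k+n}$. Divide the first $tk$ coordinates into $t$ blocks of length $k$. Let $I_j$ be the indicator of the event that the $j$-th block lies in $O_F(\bar z)$, and let $I$ be the average of $I_1,\dots,I_t$. The $I_j$ are independent with expectation $\lambda$, so $I$ has variance at most $\lambda/t$.

By Fubini, $\E(1_SI_1)=\lambda P_n(S_{\bar z})$. Since $S$ and $P_{k+n}$ are symmetric, the same holds for each $I_j$, and so for $I$. Therefore
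$$|P_n(S_{\bar z})-P_{k+n}(S)|=\bigl|\E\bigl(1_S\,(I/\lambda-1)\bigr)\bigr|\leq\lambda^{-1}\E|I-\lambda|\leq(\lambda t)^{-1/2}.\qedhere$$
\end{proof}

\begin{prop}\label{prop:flats}
Let $B\subseteq M$ and $W_0\subseteq X$ be finite, and let $\epsilon>0$. There is a random finite set $D\subseteq X$, with finitely many values and always containing $W_0$, such that $\tp(\bar a\code{D}/E)$ and $\tp(\bar a'\code{D}/E)$ are $\epsilon$-close for all tuples $\bar a\equiv_E\bar a'$ from $B$.
\end{prop}

\begin{proof}
There are finitely many pairs $\bar a\equiv_E\bar a'$ of tuples from $B$ with distinct entries. For each of them, choose $g\in G_E$ with $g\bar a=\bar a'$, and choose a finite $U\subseteq X$ for which $\dim(\bar a/EU)$ is least possible. Put $U':=gU$. Then $U'$ has the same minimality property for $\bar a'$. Let $W\subseteq X$ be a finite set containing $W_0$ and all the sets $U$ and $U'$.

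Choose $\bar x\in X^n$ at random over $EBW$ according to $P_n$, and let
$$D:=\cl(W\bar x).$$
We show that this works for all large $n$. Fix a pair $\bar a,\bar a'$, with its $g$, $U$ and $U'$. Let $F:=E\bar aU$, and let $\bar z=(z_1,\dots,z_k)$ be a basis of $W$ over $U$ in the pregeometry. Thus $k=\rk W-\rk U$ and $D=\cl(U\bar z\bar x)$.

\medskip
\noindent{\bf Claim.} If $k\geq1$, then $P_k(O_F(\bar z))>0$.

\begin{proof}[Proof of the claim]
Say $z_j\in X_{i_j}$. As $z_j\notin\acl(EUz_{<j})$ and $X_{i_j}$ is minimal, additivity gives $\dim(\bar z/EU)=\sum_j\dim X_{i_j}$. By the choice of $U$, we have $\dim(\bar a/EU\bar z)=\dim(\bar a/EU)$. So $\dim(\bar z/F)=\dim(\bar z/EU)$ by symmetry. Hence $O_F(\bar z)$ has full dimension in $X_{i_1}\times\dots\times X_{i_k}$.
\end{proof}

Let $\Sigma$ be any set of types over $E$, and put
$$S:=\{\bar w\in X^{k+n}:\tp(\bar a\code{\cl(U\bar w)}/E)\in\Sigma\}.$$
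This set is $G_F$-invariant, hence $F$-definable, and it is invariant under permutations of coordinates. The probability that $\tp(\bar a\code D/E)\in\Sigma$ is $P_n(S_{\bar z})$. By the claim and Lemma \ref{lem:symmetric}, it differs from $P_{k+n}(S)$ by at most $\epsilon/2$ once $n$ is large, and the bound on $n$ does not depend on $\Sigma$. (If $k=0$, the two numbers are equal.)

Now repeat this with $\bar a'$ and $U'$. Since $\rk U'=\rk U$, a basis of $W$ over $U'$ again has length $k$. The set corresponding to $S$ is $gS$. So the probability that $\tp(\bar a'\code D/E)\in\Sigma$ is within $\epsilon/2$ of $P_{k+n}(gS)$ for large $n$. As $P_{k+n}(gS)=P_{k+n}(S)$, we are done.
\end{proof}

For $r\geq 1$, let $(H_r)$ be the following statement.
\begin{quote}
For every finite $C\subseteq M^{\eq}$, every $C$-definable subset of $M$ which is empty or has dimension less than $r$ has a mean over $C$.
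\end{quote}
Sets of dimension $0$ are finite, so $(H_1)$ holds.

\begin{cor}\label{cor:step}
Assume $(H_r)$. Let $Z\subseteq M$ be $E$-definable, and suppose that for every $b\in Z$ there is a finite $U\subseteq X$ with $\dim(b/EU)<r$. Then $Z$ has a mean over $E$.
\end{cor}

\begin{proof}
We apply Lemma \ref{lem:averaging} over $E$. Let $\Delta$ be the set of codes of finite subsets of $X$, and for $d\in\Delta$ put
$$Z_d:=\{b\in Z:\dim(b/Ed)<r\}.$$
This is a finite union of $G_{Ed}$-orbits of dimension less than $r$. So it has a mean over $Ed$ by $(H_r)$, and condition (1) of the lemma holds.

Given a finite $B\subseteq Z$ and $\epsilon>0$, choose a finite $W_0\subseteq X$ with $\dim(b/EW_0)<r$ for all $b\in B$. Take $D$ from Proposition \ref{prop:flats}, and let $\mathbf d:=\code D$. Then condition (3) holds. Since $W_0\subseteq D\subseteq\acl(\mathbf d)$, we always have $B\subseteq Z_{\mathbf d}$, which gives condition (2).
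\end{proof}

Taking $r=1$, $E=\emptyset$ and $Z=X=M$, and using Lemma \ref{lem:amenable}, we already obtain Theorem \ref{thm:main} when $M$ itself is minimal. This includes the case $\dim M=1$.

\section{Measurability implies amenability: the general case}\label{sec:general}

To use Corollary \ref{cor:step} in general, we need minimal sets which lower the dimension of the elements of a given set. These may exist only after parameters have been added. The next lemma is the usual fact that a type of finite rank is nonorthogonal to a type of rank one, with the usual proof (see \cite[Lemma 2.5.1]{Pi} for the stable case).

\begin{lem}\label{lem:nonorth}
Suppose $\dim(b/C)=r>0$. Then there are imaginaries $e$ and $c$ such that $\dim(b/Ce)=r$, the set $O_{Ce}(c)$ is minimal, and $\dim(b/Cec)<r$.
\end{lem}

\begin{proof}
Choose a finite $F\supseteq C$ such that $k:=\dim(b/F)$ is as large as possible subject to $k<r$. (The set $Cb$ shows that such $F$ exist.) Let $c$ be given by Fact \ref{fct:cb} for $b$ and $F$. Then $\dim(b/Cc)\leq k<r$, so $c\notin\acl(C)$.

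Choose $e$ such that $\dim(c/Ce)$ is positive and as small as possible. Then $O_{Ce}(c)$ is minimal. Indeed, an infinite definable subset of smaller dimension would contain a conjugate of $c$ over $Ce$ which has smaller positive dimension over some finite extension of $Ce$. Applying an element of $G_{Ce}$, we would contradict the choice of $e$.

By Remark \ref{rem:dim}, after replacing $e$ by a conjugate over $Fc$ we may assume that $\dim(b/Fe)=k$. In particular, $\dim(b/Ce)\geq k$. If equality held, Fact \ref{fct:cb} with $F'=Ce$ would give $c\in\acl(Ce)$, which is false. So $\dim(b/Ce)>k$, and the maximality of $k$ forces $\dim(b/Ce)=r$. Finally, $\dim(b/Cec)\leq\dim(b/c)=k<r$.
\end{proof}

We can now prove a more precise form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:means}
For every finite $C\subseteq M^{\eq}$, every $C$-definable set $Z\subseteq M$ has a mean over $C$.
\end{thm}

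\begin{proof}
We know $(H_1)$. Assume $(H_r)$, and let $Z$ be $C$-definable of dimension $r$. It suffices to find a mean on $Z$ over $C$.

Let $b_1,\dots,b_s$ represent the $G_C$-orbits of dimension $r$ in $Z$. For each $j\leq s$, take $e_j$ and $c_j$ from Lemma \ref{lem:nonorth} applied to $b_j$, and put $Q_j:=O_C(e_j)$. For $g\in G_C$ and $e=ge_j$, let $X^j_e:=gO_{Ce_j}(c_j)$. This is a minimal $Ce$-definable set, and it depends only on $j$ and $e$. By symmetry, $\dim(e_j/Cb_j)=\dim Q_j$, so
$$\lambda:=\min_{j\leq s}P_{Q_j}(O_{Cb_j}(e_j))>0.$$

Fix a finite $B\subseteq Z$ and $\epsilon>0$, and choose $N\geq 1$ with $|B|(1-\lambda)^N\leq\epsilon$. Let $\Delta:=Q_1^N\times\dots\times Q_s^N$. For $d=(e_{j,i})_{j\leq s,\,i\leq N}\in\Delta$, put
$$X_d:=\bigcup_{j,i}X^j_{e_{j,i}},\qquad Z_d:=\{b\in Z:\dim(b/CdU)<r\text{ for some finite }U\subseteq X_d\}.$$
Choose $\mathbf d\in\Delta$ at random over $CB$ according to $P_\Delta$. We check the three conditions of Lemma \ref{lem:averaging}.

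(1) Clearly $Z_{gd}=gZ_d$ for $g\in G_C$. In particular, $Z_d$ is $Cd$-definable. By Corollary \ref{cor:step}, applied with $E=Cd$ and $X=X_d$, the set $Z_d$ has a mean over $Cd$.

(2) Let $b\in B$. If $\dim(b/C)<r$, then $b\in Z_d$ for every $d$. Otherwise $b\equiv_Cb_j$ for some $j$. If $be_{j,i}\equiv_Cb_je_j$ for some $i$, then there is $c\in X^j_{e_{j,i}}$ with $\dim(b/Ce_{j,i}c)<r$, and so $b\in Z_d$. By Remark \ref{rem:fubini}, the $N$ events $be_{j,i}\equiv_Cb_je_j$ are independent, and each has probability at least $\lambda$. Thus $b\notin Z_{\mathbf d}$ with probability at most $(1-\lambda)^N$. Summing over $b\in B$ gives the condition.

(3) The measure $P_\Delta$ is $G_C$-invariant. So, for $\bar a\equiv_C\bar a'$ from $B$, the types $\tp(\bar a\mathbf d/C)$ and $\tp(\bar a'\mathbf d/C)$ have the same distribution.

Hence $Z$ has a mean over $C$, and $(H_{r+1})$ follows.
\end{proof}

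\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:means} with $Z=M$ and $C=\emptyset$, and then Lemma \ref{lem:amenable}.
\end{proof}

\section{Amenability implies modularity: Hrushovski constructions}\label{sec:hrushovski}

In this section $M$ is countable and $\omega$-categorical, but need not be measurable. Let $Y$ be a $\emptyset$-definable subset of $M^{\eq}$.

\begin{dfn}\label{dfn:predim}
A {\em predimension} on $Y$ is a nonnegative function on the finite subsets of $Y$ of the form
$$\delta(A)=\sum_{a\in A}w(a)-\sum_{\emptyset\neq e\subseteq A}\beta(e),$$
where $w$ and $\beta$ are $G$-invariant functions with values in $[0,\infty)$, defined on the elements and on the nonempty finite subsets of $Y$, respectively. The {\em associated dimension function} is
$$d_\delta(A):=\inf\{\delta(A'): A\subseteq A'\subseteq Y,\ A'\text{ finite}\}.$$
It is {\em modular} on a family of sets if, for all $A$ and $B$ in the family,
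\begin{equation}\label{eq:modular}
d_\delta(A\cup B)+d_\delta(A\cap B)=d_\delta(A)+d_\delta(B).
\end{equation}
\end{dfn}

Let us recall how this arises in Hrushovski's construction (see \cite[Section 6.2]{Wa} or \cite{Ev1}). For finite structures in a relational language, one sets $\delta(A)=\alpha|A|-\sum_R\beta_R|R(A)|$ with positive weights. One fixes an unbounded increasing function $f\geq0$, and amalgamates the structures all of whose substructures $A$ satisfy $\delta(A)\geq f(|A|)$. For suitable $f$, the limit $M$ is $\omega$-categorical, and $\delta$ is a predimension on $M$ in the above sense. In the supersimple examples, forking is determined by $d_\delta$. In particular:
\begin{itemize}
\item[$(*)$] finite algebraically closed sets $A,B\subseteq M$ which satisfy \eqref{eq:modular} are independent over $A\cap B$.
\end{itemize}

The proof of the next proposition adapts the argument with orientations of sparse graphs from \cite{EHN}. We use fractional orientations in order to allow arbitrary weights.

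\begin{prop}\label{prop:orientation}
Assume $G$ is amenable, and let $\delta$ be a predimension on $Y$.
\begin{enumerate}
\item If $\beta(e)>0$, then $e\subseteq\acl(a)$ for some $a\in e$.
\item There is $s\colon Y\to[0,\infty)$ such that $d_\delta(A)=\sum_{a\in A}s(a)$ for every finite $A\subseteq Y$ which contains $Y\cap\acl(a)$ for all $a\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of functions $t$, defined on the pairs $(e,a)$ with $e\subseteq Y$ finite and $a\in e$, such that $0\leq t(e,a)\leq\beta(e)$ and
$$\sum_{a\in e}t(e,a)=\beta(e)\ \text{ for all }e,\qquad\sum_{e\ni a}t(e,a)\leq w(a)\ \text{ for all }a.$$
This is a closed subset of a product of compact intervals, and $G$ acts on it continuously.

To see that $\Omega\neq\emptyset$, it is enough, by compactness, to solve these conditions with $Y$ replaced by a finite subset. By the weighted form of Hall's theorem, a solution exists provided that every finite family $\mathcal E$ of nonempty finite sets, with union $A$, satisfies $\sum_{e\in\mathcal E}\beta(e)\leq\sum_{a\in A}w(a)$. This follows from $\delta(A)\geq0$.

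Integrating the coordinates against a $G$-invariant probability measure on $\Omega$, we obtain a $G$-invariant $t\in\Omega$. If $t(e,a)>0$, then $e$ has at most $w(a)/t(e,a)$ images under $G_a$, so $e\subseteq\acl(a)$. This proves (1).

For (2), let $s(a):=w(a)-\sum_{e\ni a}t(e,a)\geq0$. For every finite $A\subseteq Y$,
$$\delta(A)=\sum_{a\in A}\Bigl(w(a)-\sum_{e:\ a\in e\subseteq A}t(e,a)\Bigr)\geq\sum_{a\in A}s(a).$$
If $A$ is as in (2), then $a\in A$ and $t(e,a)>0$ imply $e\subseteq A$, so equality holds. For any finite $A'\supseteq A$ we then get
$$\delta(A')\geq\sum_{a\in A'}s(a)\geq\sum_{a\in A}s(a)=\delta(A).$$
Hence $d_\delta(A)=\delta(A)=\sum_{a\in A}s(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hrushovski}]
We may assume that $M$ is countable. By Theorem \ref{thm:main}, $G$ is amenable.

(1) Let $A,B\subseteq M$ be finite and algebraically closed. Each of the sets $A$, $B$, $A\cap B$ and $A\cup B$ satisfies the hypothesis of Proposition \ref{prop:orientation}(2) with $Y=M$. This gives \eqref{eq:modular}.

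(2) Suppose that such $Y$ and $R\subseteq Y^k$ exist. Naming finitely many elements preserves $\omega$-categoricity and measurability, so we may assume that $Y$ and $R$ are $\emptyset$-definable in $M^{\eq}$. For $K$ witnessing sparseness, $\delta(A):=K|A|-|R\cap A^k|$ is a predimension on $Y$. Here $\beta(e)$ counts the tuples of $R$ whose set of entries is $e$.

Choose $a\in Y$ with $|Y\cap\acl(a)|$ maximal. As $a$ occurs in infinitely many tuples of $R$, one of them is not contained in $\acl(a)$. By Proposition \ref{prop:orientation}(1), that tuple is contained in $\acl(b)$ for one of its entries $b$. Then $Y\cap\acl(b)$ properly contains $Y\cap\acl(a)$, a contradiction.

For the last assertion, let $M$ be measurable with a predimension satisfying $(*)$. By (1), any two finite algebraically closed subsets of $M$ are independent over their intersection, and by $\omega$-categoricity the same holds in every model. Let $\bar a$ be a real tuple and $N$ a model. By supersimplicity, $\tp(\bar a/N)$ does not fork over some finite algebraically closed $B\subseteq N$. By transitivity, it does not fork over $B\cap\acl(\bar a)$. So its canonical base is algebraic over $\bar a$. It suffices to test one-basedness on real tuples over models, so $M$ is one-based.
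\end{proof}

\begin{ex}
Consider the constructions on graphs with $\delta(A)=2|A|-|E(A)|$, and those on $3$-uniform hypergraphs with $\delta(A)=|A|-|R(A)|$, in which every point lies on infinitely many edges. The edge relation is sparse. By Theorem \ref{thm:hrushovski}(2), none of these structures is measurable, whatever the control function, and neither is any $\omega$-categorical structure which interprets one of them. This argument does not use $(*)$.
\end{ex}

By Theorem \ref{thm:main}, a positive answer to the following would settle the question of Elwes and Macpherson completely.

\begin{ques}
Let $M$ be countable, $\omega$-categorical and supersimple of finite rank. If $\aut(M)$ is amenable, must $M$ be one-based?
\end{ques}

Sparseness is used above only to show that the space $\Omega$ of fractional orientations is nonempty. Theorem \ref{thm:hrushovski}(2) shows that if an $\omega$-categorical measurable structure interprets a pseudoplane, then the incidence graph has finite subgraphs of arbitrarily large average degree. For such a graph $\Omega$ is empty, and we do not know a compact $G$-space which could take its place.

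\end{document}
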